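\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcounter{claim}
\newenvironment{claim}{\par\medskip\refstepcounter{claim}\noindent(\arabic{claim})\ \itshape}{\par\medskip}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Tree models with bounded degrees, few leaves and\\ constant tolerance: a complexity dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph belongs to the class $[h,s,t]$ of Jamison and Mulder if its vertices can be represented by subtrees of maximum degree at most $s$ in a host tree of maximum degree at most $h$, so that two vertices are adjacent exactly when their subtrees share at least $t$ nodes. The interval graphs, the chordal graphs, and the vertex and edge intersection graphs of paths in trees are classes of this form.

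We determine the complexity of recognizing $[h,s,t]$ for every choice of the three parameters. The problem is polynomial if $h=2$, if $t=1$ and either $s\ge3$ or $h=\infty$, if $t=2$ and $s=h$, and if $s=h=\infty$. In all other cases it is NP-complete. In particular, on binary host trees, tolerance one or two gives the chordal graphs, while every larger tolerance gives an NP-complete class. We also classify the problems obtained by bounding, in addition, the number of leaves of each subtree. This extends the theorem of Chaplick and Stacho on vertex leafage to all tolerances and degree bounds.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We speak of \emph{vertices} of a graph and of \emph{nodes} of a tree that represents it. The subgraph of $G$ induced by $X$ is $G[X]$, and $N(X)$ is the set of vertices outside $X$ that have a neighbour in $X$. We write $[m]$ for $\{1,\dots,m\}$, and we identify a subtree with its node set.

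The chordal graphs are the intersection graphs of subtrees of a tree \cite{gavril74}. Many other classes arise when such a tree model is restricted, and the first question about a restriction is whether it can be tested efficiently. The least number of leaves of the host tree, the \emph{leafage} \cite{lmw}, can be computed in polynomial time \cite{hs}. For the \emph{vertex leafage}, which bounds the number of leaves of each subtree, Chaplick and Stacho \cite{cs} proved NP-completeness for every fixed bound $k\ge3$. They also pointed to the following family of Jamison and Mulder \cite{jm00,jm05}, which bounds degrees and allows non-adjacent vertices a limited overlap.

\begin{definition}
Let $t\ge1$ be an integer. A \emph{$t$-model} of a graph $G$ consists of a \emph{host tree} $T$ and non-empty subtrees $T_u$, $u\in V(G)$, such that distinct $u,v$ are adjacent if and only if $|T_u\cap T_v|\ge t$. For $2\le s\le h\le\infty$, it is an \emph{$[h,s,t]$-model} if $T$ has maximum degree at most $h$ and every $T_u$ has maximum degree at most $s$. The class of graphs that have such a model is denoted by $[h,s,t]$.
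\end{definition}

The number $t$ is the \emph{tolerance}. See \cite{gt,gls-hier} for background on these classes.

For paths, that is, for $s=2$, the complexity of recognition is essentially known. The class $[\infty,2,1]$ of path graphs is recognizable in polynomial time \cite{gavril78}. Golumbic and Jamison \cite{gj} proved NP-completeness for $[3,2,1]=[3,2,2]$ and for $[\infty,2,2]$. This was extended to $[\infty,2,t]$ for $t\ge3$ in \cite{gls-k}, and to $[h,2,1]$ for finite $h\ge4$ in \cite{agm}.

Much less is known when the subtrees may branch. The classes $[h,s,1]$ with $s\ge3$, and $[3,3,2]$, all consist of the chordal graphs \cite{ms,jm05}. Golumbic, Lipshteyn and Stern \cite{gls-weak} characterized $[4,4,2]$ and gave a recognition algorithm for it. The class $[4,3,2]$ was described by excluded substructures in \cite{cgls}, together with a recognition procedure. To our knowledge, the complexity was not known for any class with $3\le s<\infty$ and $t\ge3$, not even for the class $[3,3,3]$ studied in \cite{jm00}. Nor was it known for $t=2$ with $3\le s<\infty$ and $h\ge5$.

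Our main result settles all cases.

\begin{theorem}\label{thm:main}
Fix $2\le s\le h\le\infty$ and $t\ge1$. The class $[h,s,t]$ can be recognized in polynomial time in each of the following cases:
\begin{enumerate}
\item[(i)] $h=2$;
\item[(ii)] $t=1$, and $s\ge3$ or $h=\infty$;
\item[(iii)] $t=2$ and $s=h$;
\item[(iv)] $s=h=\infty$.
\end{enumerate}
In every other case, its recognition is NP-complete.
\end{theorem}

We derive it from the next three theorems.

\begin{theorem}\label{thm:three}
Let $t\ge3$, $3\le s<\infty$ and $s\le h\le\infty$. Recognizing $[h,s,t]$ is NP-complete, even for inputs that belong to $[s,s,t+1]$.
\end{theorem}

\begin{theorem}\label{thm:two}
Let $3\le s<\infty$. The class $[s,s,2]$ can be recognized in polynomial time. For every $h$ with $s<h\le\infty$, recognizing $[h,s,2]$ is NP-complete.
\end{theorem}

\begin{theorem}\label{thm:leaves}
Let $2\le k<\infty$, $t\ge1$, $3\le h\le\infty$ and $\min\{k,3\}\le s\le h$. Unless $(h,k,t)=(\infty,2,1)$, it is NP-complete to decide whether a graph has an $[h,s,t]$-model in which every subtree has at most $k$ leaves.
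\end{theorem}

Theorems \ref{thm:main} and \ref{thm:leaves} together cover every combination of a tolerance with bounds on host degree, subtree degree and vertex leafage. Note that, by Theorem \ref{thm:two}, no recognition procedure for $[4,3,2]$ runs in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

The main work is in Theorem \ref{thm:three}. Its reduction must use the tolerance exactly, since every graph it produces has a model with tolerance $t+1$. We force certain cliques to occupy leaves of the host tree, and then obtain exact overlaps by counting the branching nodes that these leaves require. Theorem \ref{thm:leaves} adapts the reductions of \cite{gj} (for $k=2$) and \cite{cs} (for $k\ge3$) to arbitrary tolerance.

The common tools are collected in \S\ref{sec:tools}. We prove Theorem \ref{thm:three} in \S\ref{sec:three} and Theorem \ref{thm:two} in \S\ref{sec:two}. In \S\ref{sec:leaves} we prove Theorem \ref{thm:leaves} and deduce Theorem \ref{thm:main}. Some open questions follow in \S\ref{sec:end}.

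\section{Anchors and Constraints}\label{sec:tools}

A non-empty intersection of subtrees is a subtree, and pairwise intersecting subtrees have a common node (the Helly property). The \emph{span} $\spn X$ of a set $X$ of nodes is the smallest subtree containing $X$. A tree is \emph{subcubic} if its maximum degree is at most three.

\begin{fact}\label{fact:np}
All the problems in Theorems \ref{thm:main}--\ref{thm:leaves} are in NP.
\end{fact}

\begin{proof}
In a $t$-model, mark one node of each $T_u$, and mark $t$ nodes of $T_u\cap T_v$ for each edge $uv$. Replace the host tree and each subtree by the span of the marked nodes that it contains. Then suppress the unmarked nodes that have degree two in the host tree. No intersection, degree or number of leaves increases, and the marked nodes survive. So we obtain a model that obeys the same bounds and has at most twice as many nodes as were marked.
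\end{proof}

Let $R$ be a tree with at least three leaves. A node of degree at least three is \emph{branching}, and the \emph{body} of $R$ is the span of the branching nodes. Each component that remains after deleting the body is a path containing exactly one leaf of $R$. Suppose that the body has at least two nodes, and let $x$ be a leaf of the body. The \emph{bunch} at $x$ is the set of leaves of $R$ whose nearest node in the body is $x$.

\begin{fact}\label{fact:body}
(i) If $R$ has maximum degree at most $s$ and has $j$ branching nodes, then it has at most $(s-2)j+2$ leaves. Equality holds only if every branching node has degree $s$.

(ii) If the body has at least two nodes, then the bunches are pairwise disjoint and have at least two members each. The span of any set of leaves that meets every bunch contains the body.
\end{fact}

\begin{proof}
The number of leaves is $2+\sum(\deg x-2)$, summed over the branching nodes $x$. This gives (i). A leaf of the body is branching and has only one neighbour in the body, so its bunch has at least two members. A span as in (ii) contains all leaves of the body, and hence the body.
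\end{proof}

The Helly property gives the subtrees of a clique only one common node. The next lemma shows how to force many. In each of our reductions the subtrees have maximum degree at most some constant $d$, which is $s$ in \S\ref{sec:three} and \S\ref{sec:two}, and $k$ in \S\ref{sec:leaves}. Put
\[
\lambda=(d+1)^{t+1}\qquad\text{and}\qquad N=(dt)^t\lambda .
\]

\begin{lemma}\label{lem:large}
Consider a $t$-model whose subtrees have maximum degree at most $d$. If a non-empty clique $K$ has $N$ pairwise non-adjacent common neighbours, then $Q=\bigcap_{u\in K}T_u$ has at least $\lambda$ nodes.
\end{lemma}

\begin{proof}
Fix $u\in K$, and let $z$ be one of the $N$ neighbours. By the Helly property, $T_z$ contains a node $x$ of $Q$. The tree $T_z\cap T_u$ contains $x$ and has at least $t$ nodes, so it has a subtree $R_z$ on exactly $t$ nodes that contains $x$. The trees $R_z$ are distinct, since the vertices $z$ are pairwise non-adjacent. A node of $T_u$ lies in at most $(dt)^t$ subtrees of $T_u$ on $t$ nodes, as we see by growing such a subtree one node at a time. Hence $N\le(dt)^t|Q|$.
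\end{proof}

A \emph{marked graph} is a graph $H$ together with a set of \emph{terminals}. Each vertex \emph{carries} some terminals, and for each terminal $a$, the set $K_a$ of vertices that carry it is a non-empty clique. We obtain the graph $H^+$ from $H$ by adding an \emph{anchor} for each terminal $a$. The anchor consists of a vertex $\hat a$ adjacent to all of $K_a$, and of $N$ pairwise non-adjacent vertices adjacent to all of $K_a\cup\{\hat a\}$. The new vertices have no other neighbours.

A \emph{leg} of a host tree is a path on $t$ nodes, one end of which is a leaf and whose other nodes have degree two in the host tree. A $t$-model of $H$ is \emph{tidy} if the terminals are assigned disjoint legs so that $T_u$ contains the leg of $a$ when $u$ carries $a$, and avoids that leg otherwise.

\begin{lemma}\label{lem:anchor}
Let $H$ be a marked graph.

(i) A tidy $t$-model of $H$ extends to a $t$-model of $H^+$. The extension preserves every upper bound of at least two on the host degree, the subtree degrees and the numbers of subtree leaves. This holds whatever the value of $N$.

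(ii) In a $t$-model of $H^+$ whose subtrees have maximum degree at most $d$, each terminal $a$ has a subtree $Q_a$ with $|Q_a|\ge\lambda$ such that, for all $u\in V(H)$,
\[
Q_a\subseteq T_u\ \text{ if $u$ carries $a$},\qquad |Q_a\cap T_u|<t\ \text{ otherwise}.
\]
\end{lemma}

\begin{proof}
For (i), prolong the leg of $a$ by a path on $Nt$ new nodes, and add this path to the subtrees of $K_a$. Represent $\hat a$ by the new path, and the other $N$ vertices of the anchor by disjoint subpaths of it on $t$ nodes. For (ii), apply Lemma \ref{lem:large} to the clique $K_a\cup\{\hat a\}$. The resulting tree $Q_a$ lies in $T_{\hat a}$, and $\hat a$ is not adjacent to the vertices of $H$ outside $K_a$.
\end{proof}

Two of our reductions start from 3-colourability \cite{garey}, in the following form. Let $\Gamma$ be a graph with at least one edge and no isolated vertex. We define a system with three \emph{constants} $b_1,b_2,b_3$, a \emph{variable} $x_v$ for each vertex $v$, and a variable $y_{e,c}$ for each edge $e$ and each $c\in[3]$. A \emph{constraint} is a triple $(i;x,y)$, where $i\in[3]$, $x$ is a variable, and $y$ is a variable or a constant. For each edge $e=vv'$, with its ends in a fixed order, and each $c\in[3]$, write $[3]\setminus\{c\}=\{j,j'\}$ with $j<j'$, and take the constraints
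\[
(j';\,y_{e,c},\,b_j),\qquad (j';\,x_v,\,y_{e,c}),\qquad (j;\,x_{v'},\,y_{e,c}).
\]
An \emph{assignment} $\beta$ gives integer values to the variables, and has $\beta(b_j)=j$ for $j\in[3]$.

\begin{lemma}\label{lem:csp}
(i) If $\Gamma$ is 3-colourable, then some assignment with values in $[3]$ satisfies $|\{i,\beta(x),\beta(y)\}|\le2$ for every constraint $(i;x,y)$.

(ii) The graph $\Gamma$ is 3-colourable if some assignment satisfies, for every constraint $(i;x,y)$,
\[
\beta(y)\in[3]\setminus\{i\}\quad\Longrightarrow\quad\beta(x)\in\{i,\beta(y)\}.\tag{$\star$}
\]
\end{lemma}

\begin{proof}
Let $e=vv'$, $c$, $j$ and $j'$ be as above.

For (i), let $\beta(x_v)$ be the colour of $v$. If $v$ does not have colour $c$, put $\beta(y_{e,c})=j$. Otherwise $v'$ does not have colour $c$, and we put $\beta(y_{e,c})=j'$. In both cases each of the three constraints takes at most two values.

For (ii), the first constraint gives $\beta(y_{e,c})\in\{j,j'\}$. The second or the third then gives $\beta(x_v)\in\{j,j'\}$ or $\beta(x_{v'})\in\{j,j'\}$. So for every $c\in[3]$, one end of $e$ has its value in $[3]\setminus\{c\}$. No single value does this for all $c$. Hence both ends of $e$ have values in $[3]$, and these values differ.
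\end{proof}

\section{Tolerance Three or More is NP-complete}\label{sec:three}

The idea of the reduction is as follows. We force the host tree to have a central part of exactly $t-2$ nodes, with three distinguished branches. Each variable lies in some branch. A vertex that represents a constraint shares the central part with a non-neighbour. It can therefore enter one of the branches that this non-neighbour uses, but not two of them.

\begin{proof}[Proof of Theorem \ref{thm:three}]
Take the constraint system of a graph $\Gamma$, and put
\[
m=(s-2)(t-2)+2,\qquad r=(s-2)(t-1)+1 .
\]
Both numbers are at least three. We construct a marked graph $H$. Its terminals are the variables and the members of $m$ disjoint sets $E_1,\dots,E_m$ of size $r$. Let $E=E_1\cup\dots\cup E_m$. In each $E_i$ fix two distinct terminals $a_i$ and $b_i$, where $b_1,b_2,b_3$ are the constants of the system. The vertices of $H$ are the following:
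\begin{enumerate}
\item[(i)] a vertex $o$ carrying all terminals;
\item[(ii)] for each $i\in[m]$ and each $B$ with $\emptyset\ne B\subsetneq E_i$, a vertex $v_B$ carrying $B$ and a vertex $\bar v_B$ carrying $E\setminus B$;
\item[(iii)] for each non-empty $W\subseteq[m]$, a vertex $w_W$ carrying $\{a_j: j\in W\}$;
\item[(iv)] for each constraint $\gamma=(i;x,y)$ and each $F\subseteq[m]$ with $F\cap[3]=\{i\}$, a \emph{constraint vertex} $u_{\gamma,F}$ carrying $x$, $y$ and all terminals of $\bigcup_{j\in F}E_j$.
\end{enumerate}
Two vertices are adjacent if and only if they carry a common terminal or both are constraint vertices. As $s$ and $t$ are fixed, $H^+$ can be constructed in polynomial time.

\begin{claim}\label{c:yes}
If $\Gamma$ is 3-colourable, then $H^+\in[s,s,t]$. For every $\Gamma$, we have $H^+\in[s,s,t+1]$.
\end{claim}

Let $\beta$ be as in Lemma \ref{lem:csp}(i). Take a path $J$ on $t-2$ nodes, and raise the degree of each of its nodes to $s$ by adding new neighbours. There are $m$ of these, say $e_1,\dots,e_m$. Extend each $e_i$ to a path $L_i$ on $t-1$ nodes, disjoint from $J$, that starts at $e_i$. Raise the degree of each node of $L_i$ to $s$ by attaching legs. This takes $r$ legs, which we assign to the terminals of $E_i$ so that the leg of $b_i$ is attached to $e_i$.

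For $i\in[3]$, subdivide the edge between $e_i$ and the leg of $b_i$ by a node $e_i'$. By one further edge at $e_i'$, attach a tree that keeps all new degrees at most three and has one \emph{spare leg} $p_i$ and one leg for each variable $x$ with $\beta(x)=i$. The resulting host tree has maximum degree $s$.

Let $T_o$ be the whole tree. Represent each vertex of type (ii) or (iii) by the span of the legs of its terminals. For $\gamma=(i;x,y)$, choose $j\in[3]\setminus\{i\}$ with $\beta(x),\beta(y)\in\{i,j\}$. Represent $u_{\gamma,F}$ by the span of $p_i$, $p_j$ and the legs of its terminals.

Vertices with a common terminal share a leg. Two constraint vertices share a spare leg, since each uses two of the three. It remains to bound the overlap of a non-adjacent pair. The vertex $o$ is adjacent to all others in $H$. A vertex $\bar v_B$ has a common terminal with every $\bar v_{B'}$ and with every constraint vertex. So only the following pairs can be non-adjacent.
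\begin{itemize}
\item One vertex is $v_B$, with $B\subsetneq E_i$. The overlap lies in $L_i$, which has $t-1$ nodes, unless it contains $e_i'$. In the latter case $b_i\in B$, so the other vertex is a constraint vertex that carries no terminal of $E_i$. The overlap then lies in $\{e_i,e_i'\}$, and $2<t$.
\item The vertices are $w_W$ and $\bar v_B$, with $B\subsetneq E_i$. Then $W=\{i\}$ and $a_i\in B$, so the overlap is empty.
\item The vertices are $w_W$ and $w_{W'}$. Then $W\cap W'=\emptyset$, so the overlap lies in $J$.
\item The vertices are $w_W$ and $u_{\gamma,F}$. Then $W\cap F=\emptyset$. With $j$ as chosen for $\gamma$, the overlap lies in $J\cup\{e_j\}$, which has $t-1$ nodes.
\end{itemize}
Thus we have a tidy $t$-model of $H$, and Lemma \ref{lem:anchor}(i) gives the first assertion.

For the second, let all variables have value $1$, use legs on $t+1$ nodes, and give every constraint vertex all three spare legs. Only the last of the four bounds changes, and it becomes $t$. So this is a tidy $(t+1)$-model, which establishes (\ref{c:yes}).

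\medskip
For the converse, suppose that $H^+$ has an $[\infty,s,t]$-model. We show that $\Gamma$ is 3-colourable. Take the trees $Q_a$ of Lemma \ref{lem:anchor}(ii). They all lie in $S=T_o$, which has maximum degree at most $s$.

For $a\in E$, the subtree of $\bar v_{\{a\}}$ contains fewer than $t$ nodes of $Q_a$. Choose a node $q_a\in Q_a$ outside this subtree. The subtree contains $q_{a'}$ for all $a'\in E\setminus\{a\}$, so $q_a$ is not in the span of those nodes. Hence the nodes $q_a$, $a\in E$, are distinct and are the leaves of their span $R\subseteq S$. Let $A_i$ be the span of $\{q_a:a\in E_i\}$.

\begin{claim}\label{c:clade}
For each $i\in[m]$, the forest $R-A_i$ is connected. Thus exactly one edge of $R$ leaves $A_i$.
\end{claim}

Every component of $R-A_i$ contains a leaf of $R$. Suppose that $q_a$ and $q_{a'}$ lie in different components, and let $R'$ be the span of $A_i\cup\{q_a,q_{a'}\}$. This tree has $r+2=(s-2)(t-1)+3$ leaves. By Fact \ref{fact:body}(i), its body has at least $t$ nodes.

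Outside $A_i$, the tree $R'$ consists of two disjoint paths. The leaves of $A_i$ are leaves of $R$. So every branching node of $R'$ lies in $A_i$ and has at least two neighbours there. In particular, each leaf of the body of $R'$ has a neighbour in $A_i$ outside the body, and so its bunch contains a leaf of $A_i$.

Choose one leaf of $A_i$ in every bunch, and let $B\subseteq E_i$ be the corresponding set of terminals. There are at most $(r+2)/2<r$ bunches, so $\emptyset\ne B\subsetneq E_i$. Every bunch also contains a leaf whose terminal is in $E\setminus B$. By Fact \ref{fact:body}(ii), the subtrees of $v_B$ and $\bar v_B$ both contain the body of $R'$. But these two vertices are not adjacent. This contradiction establishes (\ref{c:clade}).

\medskip
Let $R^*$ be the span of $q_{a_1},\dots,q_{a_m}$, and let $J$ now denote its body. Since $R^*$ has $m$ leaves, it has at least $t-2$ branching nodes. By (\ref{c:clade}), these all lie in the connected forest $R-A_i$, and hence $J$ is disjoint from $A_i$. Let $D_i$ be the component of $S-J$ that contains $A_i$. The components $D_1,\dots,D_m$ are distinct, because the path between any two leaves of $R^*$ meets $J$.

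\begin{claim}\label{c:budget}
Let $\gamma=(i;x,y)$ be a constraint, and let $P\subseteq[m]\setminus\{i\}$ satisfy $P\cap[3]\ne\emptyset$. If $Q_x\cup Q_y$ meets $D_j$ for every $j\in P$, then $|J|+|P|\le t-1$.
\end{claim}

We choose a set $F$ with $F\cap[3]=\{i\}$ and $F\cap P=\emptyset$, and put $W=[m]\setminus F$. For any such choice, the subtree of $u=u_{\gamma,F}$ meets $D_j$ for all $j\in F\cup P$, and the subtree of $w=w_W$ meets $D_j$ for all $j\in W$. We want both subtrees to contain $J$.

If $J$ is a single node, take $F=\{i\}$. Each of the two subtrees then meets two components of $S-J$, and so contains $J$.

Otherwise, regard the bunches of $R^*$ as subsets of $[m]$, and start with $F=\{i\}$. The set $P\cup\{i\}$ contains at least two of the indices $1,2,3$. So a bunch that avoids $P\cup\{i\}$ contains an index larger than $3$. For each such bunch, add one such index to $F$. Now every bunch meets $F\cup P$. Every bunch also meets $W$, since it contains at most one index of $F$. Therefore both subtrees contain all leaves of $J$, and hence $J$.

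As $P\subseteq W$, both subtrees also contain, for each $j\in P$, the node of $D_j$ that is adjacent to $J$. They thus share at least $|J|+|P|$ nodes. The vertices $u$ and $w$ carry no common terminal and are not adjacent. This establishes (\ref{c:budget}).

\medskip
Apply (\ref{c:budget}) to a constraint of the form $(j';x,b_j)$, with $P=\{j\}$. This is allowed because $q_{b_j}\in A_j\subseteq D_j$. We obtain $|J|\le t-2$. So $R^*$ has exactly $t-2$ branching nodes, these form $J$, and by Fact \ref{fact:body}(i) each of them has degree $s$ in $R^*$. Since $S$ has maximum degree at most $s$, the forest $S-J$ has no components besides $D_1,\dots,D_m$.

For each variable $x$ we have $|Q_x|>|J|$, so we may choose $\beta(x)\in[m]$ such that $Q_x$ meets $D_{\beta(x)}$. Put $\beta(b_j)=j$ for $j\in[3]$. If a constraint $(i;x,y)$ violated $(\star)$, then (\ref{c:budget}) would apply to the two-element set $P=\{\beta(x),\beta(y)\}$ and give $t\le t-1$. Hence $(\star)$ holds, and $\Gamma$ is 3-colourable by Lemma \ref{lem:csp}(ii).

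Finally, $[s,s,t]\subseteq[h,s,t]\subseteq[\infty,s,t]$. So $H^+\in[h,s,t]$ if and only if $\Gamma$ is 3-colourable, and the theorem follows from (\ref{c:yes}) and Fact \ref{fact:np}.
\end{proof}

\section{Tolerance Two}\label{sec:two}

In a 2-model, two vertices are adjacent exactly when their subtrees share an edge. We first consider $[s,s,2]$ with $3\le s<\infty$. Here the bound on the subtrees follows from the bound on the host tree, so we are free to enlarge subtrees.

Until the end of Lemma \ref{lem:rec}, a \emph{model} is an $[s,s,2]$-model in which every subtree has an edge. This loses nothing: a one-node subtree represents an isolated vertex, and can be replaced by a new edge attached to a leaf. The \emph{label} of an edge $f$ of the host tree is the clique $K_f$ of all vertices whose subtrees contain $f$.

\begin{lemma}\label{lem:saturate}
The subtrees of any model of $G$ can be enlarged so as to give a model of $G$ in which every label is a maximal clique.
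\end{lemma}

\begin{proof}
Enlarge subtrees for as long as the result is a model of $G$. Suppose that there remain an edge $f$ and a vertex $w\notin K_f$ adjacent to all of $K_f$. Choose them with $f$ as close to $T_w$ as possible, and let $x$ be the end of $f$ nearer to $T_w$. If $x\in T_w$, we can add $f$ to $T_w$, a contradiction.

So let $f'$ be the first edge on the path from $x$ to $T_w$. The subtrees of $K_f$ all meet $T_w$, and hence $K_f\subseteq K_{f'}$. A vertex of $K_{f'}\setminus K_f$ could have $f$ added to its subtree. Thus $K_{f'}=K_f$, and the pair $f',w$ contradicts our choice.
\end{proof}

This makes possible a dynamic program over separators and components, in the manner of \cite{bt}. A \emph{block} is a pair $(C,D)$, where $C$ is a maximal clique of $G$ and $D$ is the vertex set of a component of $G-C$. The block is \emph{good} if $G[C\cup D]$ has a model in which $C$ is a label.

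\begin{lemma}\label{lem:rec}
(i) We have $G\in[s,s,2]$ if and only if, for some maximal clique $C$, all blocks $(C,D)$ are good.

(ii) A block $(C,D)$ is good if and only if there are maximal cliques $C_1=C,C_2,\dots,C_p$ of $G$, with $p\le s$, whose union $X$ has the following properties:
\begin{enumerate}
\item[(a)] $X\subseteq C\cup D$ and $X\cap D\ne\emptyset$;
\item[(b)] every edge of $G[X]$ lies in some $C_i$;
\item[(c)] for every component $D'$ of $G[D\setminus X]$ there is an index $i$ such that $(C_i,D')$ is a good block.
\end{enumerate}
\end{lemma}

\begin{proof}
Two models that have exactly the vertices of a clique $C$ in common, and that both have $C$ as a label, can be \emph{glued}. Subdivide an edge labelled $C$ in each of them, and join the two new nodes by an edge labelled $C$. The new nodes have degree $3\le s$. The result is a model of the union of the two graphs, and it retains all labels.

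In (i), sufficiency follows by gluing, starting from a single edge labelled $C$. For necessity, apply Lemma \ref{lem:saturate}, let $C$ be any label, and restrict the model to each set $C\cup D$.

In (ii), suppose first that the cliques exist. By (b), a star whose edges are labelled $C_1,\dots,C_p$ is a model of $G[X]$. Gluing to it the models given by (c) yields a model of $G[C\cup D]$ in which $C$ is a label.

Conversely, take a model of $G[C\cup D]$ with $C$ as a label, and apply Lemma \ref{lem:saturate}. Every label is now a maximal clique of $G[C\cup D]$, so it equals $C$ or meets $D$. In both cases it is a maximal clique of $G$. Labels of both kinds occur, so some node $x$ is incident with both kinds. Let $C_1=C,C_2,\dots,C_p$ be the labels at $x$. Their union $X$ is the set of vertices whose subtrees contain $x$, and (a) holds. Two subtrees that contain $x$ and share an edge also share an edge at $x$, which gives (b).

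Let $D'$ be a component of $G[D\setminus X]$. The union of its subtrees is connected and avoids $x$, so it lies beyond a single edge $f$ at $x$. A vertex of $N(D')$ belongs to $X$, and its subtree meets this union and hence contains $f$. Thus $N(D')\subseteq K_f$. So $(K_f,D')$ is a block, and restricting the model shows that it is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We begin with the algorithm.

\begin{claim}\label{c:cliques}
A graph $G\in[s,s,2]$ on $n$ vertices has at most $2^{2^s}n$ maximal cliques.
\end{claim}

Take a model, and let $X_x$ be the set of vertices whose subtrees contain the node $x$. The ordinary intersection graph of the subtrees is a chordal supergraph of $G$. It has at most $n$ maximal cliques, and each of them is a set $X_x$. So every maximal clique of $G$ lies in one of at most $n$ such sets. Partition $X_x$ according to the set of edges at $x$ that a subtree uses. There are at most $2^s$ classes, and the vertices of one class have the same closed neighbourhood in $G[X_x]$. A maximal clique inside $X_x$ is therefore a union of classes, which establishes (\ref{c:cliques}).

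\medskip
List the maximal cliques of the input graph with polynomial delay \cite{tias}, and reject if their number exceeds the bound in (\ref{c:cliques}). Otherwise there are $O(n^2)$ blocks. Process them in order of increasing $|D|$, and test each by trying the $O(n^{s-1})$ choices in Lemma \ref{lem:rec}(ii). By (a), the blocks in (c) have already been processed. Lemma \ref{lem:rec}(i) then gives the answer, in total time $n^{s+O(1)}$ for fixed $s$.

\medskip
Now let $h>s$, and take the constraint system of a graph $\Gamma$. We construct a marked graph $H$ whose terminals are the variables, the three constants, and further terminals $b_4,\dots,b_{s+1}$. Its vertices are the following:
\begin{enumerate}
\item[(i)] for each pair of distinct $i,j\in[s+1]$, a vertex $w_{ij}$ carrying $b_i$ and $b_j$;
\item[(ii)] for each constraint $\gamma=(i;x,y)$, a vertex $u_\gamma$ carrying $x,y,b_i,b_4,\dots,b_{s+1}$;
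\item[(iii)] for each variable $x$ and each $j\in\{4,\dots,s+1\}$, a vertex $u_{x,j}$ carrying $x$ and all $b_i$ with $i\ne j$.
\end{enumerate}
The only non-adjacent pairs are $w_{ij},w_{i'j'}$ with $\{i,j\}\cap\{i',j'\}=\emptyset$.

\begin{claim}\label{c:two-yes}
If $\Gamma$ is 3-colourable, then $H^+\in[s+1,s,2]$.
\end{claim}

Let $\beta$ be as in Lemma \ref{lem:csp}(i). Take a node $c$ with neighbours $c_1,\dots,c_{s+1}$. Beyond $c_j$, place a tree with a leg for $b_j$ and a leg for each variable of value $j$, so that all nodes other than $c$ have degree at most three. Represent each vertex by the span of the legs of its terminals.

Each $u_{x,j}$ uses exactly $s$ edges at $c$, and each $u_\gamma$ uses $s-1$ or $s$ of them. If $u_\gamma$ uses only $s-1$, add one more edge at $c$ to its subtree. Now every vertex of type (ii) or (iii) misses just one edge at $c$, and so it shares an edge with every other vertex. The subtrees of $w_{ij}$ and $w_{i'j'}$ share an edge exactly when the two pairs meet. The model is tidy, and (\ref{c:two-yes}) follows from Lemma \ref{lem:anchor}(i).

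\begin{claim}\label{c:two-no}
If $H^+\in[\infty,s,2]$, then $\Gamma$ is 3-colourable.
\end{claim}

Take a model with host tree $T$, and the trees $Q_a$ of Lemma \ref{lem:anchor}(ii). Each of the $\binom s2<\lambda$ vertices $w_{ii'}$ with $j\notin\{i,i'\}$ covers at most one node of $Q_{b_j}$. Choose a node $q_j\in Q_{b_j}$ that none of them covers. Then $q_j$ lies on no path between two of the other chosen nodes. So $q_1,\dots,q_{s+1}$ are distinct and are the leaves of their span.

Suppose that the body of this span has two or more nodes. Take $q_i,q_{i'}$ from one bunch and $q_j,q_{j'}$ from another. Then the subtrees of $w_{ij}$ and $w_{i'j'}$ share an edge, which is impossible. Hence the body is a single node $c$, and the nodes $q_j$ lie in distinct components $D_j$ of $T-c$.

For each variable $x$, choose a node $q_x\in Q_x\setminus\{c\}$. For $j\ge4$, the subtree of $u_{x,j}$ already has $s$ edges at $c$, leading to the components $D_i$ with $i\ne j$. So $q_x$ lies in one of these components. As this holds for every $j\in\{4,\dots,s+1\}$, we have $q_x\in D_{\beta(x)}$ for some $\beta(x)\in[3]$.

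For $\gamma=(i;x,y)$, the subtree of $u_\gamma$ enters the $s-2$ components $D_4,\dots,D_{s+1}$, and also $D_i$, $D_{\beta(x)}$ and $D_{\beta(y)}$. Its degree at $c$ is at most $s$, so $|\{i,\beta(x),\beta(y)\}|\le2$. This implies $(\star)$, and Lemma \ref{lem:csp}(ii) establishes (\ref{c:two-no}).

\medskip
Since $[s+1,s,2]\subseteq[h,s,2]\subseteq[\infty,s,2]$, the theorem follows from (\ref{c:two-yes}), (\ref{c:two-no}) and Fact \ref{fact:np}.
\end{proof}

\section{Vertex Leafage with Tolerance}\label{sec:leaves}

A hypergraph is \emph{$r$-colourable} if its elements can be coloured with $r$ colours so that no hyperedge is monochromatic. For $k$-uniform hypergraphs, deciding this is NP-complete when $k=2$ and $r\ge3$ \cite{garey}, and when $k\ge3$ and $r=2$ \cite{lovasz}. The constructions below are those of \cite{gj} and \cite{cs}, with anchors in place of single pendant vertices.

\begin{proof}[Proof of Theorem \ref{thm:leaves}]
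Let $r=2$ if $k\ge3$. If $k=2$, let $r=3$ when $t\ge2$ and $r=h$ when $t=1$; in the last case $h$ is finite by assumption. We reduce from $r$-colourability of a $k$-uniform hypergraph $\Gamma$. As in \cite{cs}, we may assume that $\Gamma$ has a hyperedge and that
\[
\text{for all distinct elements $v,v'$, some hyperedge contains $v'$ but not $v$.}\tag{$\dagger$}
\]
Indeed, if $(\dagger)$ fails for $v,v'$, we may delete $v'$ and its hyperedges, since $v'$ can always be coloured differently from $v$.

The terminals of the marked graph $H$ are the elements of $\Gamma$. Its vertices are the hyperedges. They form a clique, and each carries its $k$ elements. If $k\ge3$, we add $N$ pairwise non-adjacent \emph{extra vertices}, which carry no terminal and are adjacent to all hyperedges.

Suppose that $\Gamma$ is $r$-colourable. For each colour, take a subcubic tree with a leg for each element of that colour. These trees are attached below so that their nodes keep degree at most three.
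\begin{itemize}
\item If $k=2$, join the $r$ trees to a central node by disjoint paths, each on $t$ new nodes.
\item If $k\ge3$, join the two trees by a path on $Nt$ new nodes, and represent the extra vertices by disjoint subpaths of it on $t$ nodes.
\end{itemize}
Represent each hyperedge by the span of its legs. If $k\ge3$, all these spans contain the joining path. If $k=2$, they all contain the central node, and for $t\ge2$ any two of them share one of the three joining paths. So we have a tidy $t$-model of $H$. Its host tree has maximum degree at most $h$, and its subtrees have at most $k$ leaves and maximum degree at most $\min\{k,3\}$. Lemma \ref{lem:anchor}(i) gives the required model of $H^+$.

Conversely, suppose that $H^+$ has an $[h,s,t]$-model whose subtrees have at most $k$ leaves, and hence maximum degree at most $k$. Let $c$ be a node common to the subtrees $T_e$ of all hyperedges. If $k\ge3$, Lemma \ref{lem:large} lets us choose $c$ as an end of an edge $cc'$ common to all of them.

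The tree $Q_v$ of an element $v$ has at least $(k+1)^{t+1}$ nodes and maximum degree at most $k$. So it contains a node $q_v$ at distance $t$ from its node nearest to $c$. Then $q_v\ne c$, and the path from $c$ to $q_v$ contains at least $t$ nodes of $Q_v$.

\begin{claim}\label{c:antichain}
For distinct elements $v,v'$, the node $q_v$ is not on the path from $c$ to $q_{v'}$.
\end{claim}

Otherwise, take a hyperedge $e$ as in $(\dagger)$. Its subtree contains $c$ and $q_{v'}$, and hence $t$ nodes of $Q_v$. This contradicts Lemma \ref{lem:anchor}(ii) and establishes (\ref{c:antichain}).

\medskip
Let $k\ge3$. Colour $v$ by the side of the edge $cc'$ on which $q_v$ lies. Root $T_e$ at $c$. By (\ref{c:antichain}), the $k$ nodes $q_v$ with $v\in e$ have distinct leaves of $T_e$ as descendants, each on the same side as its node $q_v$. The tree $T_e$ contains the edge $cc'$, and so has a leaf on each side of it. If $e$ were monochromatic, $T_e$ would therefore have at least $k+1$ leaves. So the colouring is proper.

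Let $k=2$. Colour $v$ by the first edge of the path from $c$ to $q_v$. For $e=vv'$, the tree $T_e$ is a path, and by (\ref{c:antichain}) the nodes $q_v$ and $q_{v'}$ lie on opposite sides of $c$ on it. So the colouring is proper, and the two edges of $T_e$ at $c$ are the colours of $v$ and $v'$. If $t=1$, at most $h=r$ colours are used. If $t\ge2$, any two of the paths $T_e$ share an edge, and hence an edge at $c$. The pairs of colours that occur on the edges of $\Gamma$ then intersect pairwise, so they form a star or a triangle. In both cases $\Gamma$ is 3-colourable.

Together with Fact \ref{fact:np}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $h=2$, the class consists of the interval graphs for every $t$. To see this, lengthen or shorten each interval by $t-1$ nodes at its right end, treating isolated vertices separately. These graphs are recognized in \cite{bl}. Case (ii) gives the chordal graphs when $s\ge3$ \cite{gavril74,ms}, and the path graphs when $s=2$ and $h=\infty$. These are recognized in \cite{rtl} and \cite{gavril78}.

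If $s=h=\infty$ and $t\ge2$, every graph belongs to the class. Take a central node with one leg for each edge, and represent a vertex by the centre together with the legs of its edges. The remaining polynomial case is $t=2$ with $3\le s=h<\infty$, which is in Theorem \ref{thm:two}.

Suppose now that none of (i)--(iv) holds. Then $h\ge3$ and $s<\infty$. If $s=2$, apply Theorem \ref{thm:leaves} with $k=2$. If $s\ge3$, then either $t=2$ and $s<h$, or $t\ge3$. These cases are covered by Theorems \ref{thm:two} and \ref{thm:three}.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

We have determined the complexity of recognizing every class $[h,s,t]$, with or without a bound on vertex leafage. Apart from interval graphs, path graphs, chordal graphs and the class of all graphs, the only tractable classes are the classes $[s,s,2]$, unless $\mathrm{P}=\mathrm{NP}$. The proofs also indicate why these are exceptional. With tolerance two and no separate bound on the subtrees, two permissible enlargements of a subtree can always be made together. In our reductions for $t\ge3$, for $s<h$ and for bounded vertex leafage, a subtree can reach either of two branches but not both.

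Some related questions remain. Our algorithm for $[s,s,2]$ has exponent linear in $s$, and we do not know whether the problem is fixed-parameter tractable in $s$. We have not bounded the number of leaves of the host tree. For tolerance one, such a bound makes the vertex leafage computable in polynomial time \cite{cs}, and it would be interesting to extend this to every tolerance. Finally, our classification does not cover the \emph{orthodox} models of Jamison and Mulder. For these, the complexity of the class $\mathrm{ORTH}[3,2,3]$ is stated as unknown in \cite{bcrs}.

\begin{thebibliography}{99}
\bibitem{agm} L. Alc\'on, M. Gutierrez, M.\,P. Mazzoleni, Recognizing vertex intersection graphs of paths on bounded degree trees, \emph{Discrete Appl. Math.} 162 (2014) 70--77.
\bibitem{bl} K.\,S. Booth, G.\,S. Lueker, Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms, \emph{J. Comput. System Sci.} 13 (1976) 335--379.
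\bibitem{bcrs} C.\,F. Bornstein, J.\,W. Coura Pinto, D. Rautenbach, J.\,L. Szwarcfiter, Constant threshold intersection graphs of orthodox paths in trees, arXiv:1703.08465.
\bibitem{bt} V. Bouchitt\'e, I. Todinca, Treewidth and minimum fill-in: grouping the minimal separators, \emph{SIAM J. Comput.} 31 (2001) 212--232.
\bibitem{cs} S. Chaplick, J. Stacho, The vertex leafage of chordal graphs, arXiv:1104.2524.
\bibitem{cgls} E. Cohen, M.\,C. Golumbic, M. Lipshteyn, M. Stern, Tolerance intersection graphs of degree bounded subtrees of a tree with constant tolerance 2, \emph{Discrete Math.} 340 (2017) 209--222.
\bibitem{garey} M.\,R. Garey, D.\,S. Johnson, \emph{Computers and Intractability}, Freeman, 1979.
\bibitem{gavril74} F. Gavril, The intersection graphs of subtrees in trees are exactly the chordal graphs, \emph{J. Combin. Theory Ser. B} 16 (1974) 47--56.
\bibitem{gavril78} F. Gavril, A recognition algorithm for the intersection graphs of paths in trees, \emph{Discrete Math.} 23 (1978) 211--227.
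\bibitem{gj} M.\,C. Golumbic, R.\,E. Jamison, Edge and vertex intersection of paths in a tree, \emph{Discrete Math.} 55 (1985) 151--159.
\bibitem{gls-k} M.\,C. Golumbic, M. Lipshteyn, M. Stern, The $k$-edge intersection graphs of paths in a tree, \emph{Discrete Appl. Math.} 156 (2008) 451--461.
\bibitem{gls-hier} M.\,C. Golumbic, M. Lipshteyn, M. Stern, Equivalences and the complete hierarchy of intersection graphs of paths in a tree, \emph{Discrete Appl. Math.} 156 (2008) 3203--3215.
\bibitem{gls-weak} M.\,C. Golumbic, M. Lipshteyn, M. Stern, Intersection models of weakly chordal graphs, \emph{Discrete Appl. Math.} 157 (2009) 2031--2047.
\bibitem{gt} M.\,C. Golumbic, A.\,N. Trenk, \emph{Tolerance Graphs}, Cambridge University Press, 2004.
\bibitem{hs} M. Habib, J. Stacho, Polynomial-time algorithm for the leafage of chordal graphs, in: \emph{ESA 2009}, LNCS 5757, 290--300.
\bibitem{jm00} R.\,E. Jamison, H.\,M. Mulder, Tolerance intersection graphs on binary trees with constant tolerance 3, \emph{Discrete Math.} 215 (2000) 115--131.
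\bibitem{jm05} R.\,E. Jamison, H.\,M. Mulder, Constant tolerance intersection graphs of subtrees of a tree, \emph{Discrete Math.} 290 (2005) 27--46.
\bibitem{lmw} I.-J. Lin, T.\,A. McKee, D.\,B. West, The leafage of a chordal graph, \emph{Discuss. Math. Graph Theory} 18 (1998) 23--48.
\bibitem{lovasz} L. Lov\'asz, Coverings and colorings of hypergraphs, in: \emph{Proc. 4th Southeastern Conference on Combinatorics, Graph Theory and Computing}, 1973, 3--12.
\bibitem{ms} F.\,R. McMorris, E.\,R. Scheinerman, Connectivity threshold for random chordal graphs, \emph{Graphs Combin.} 7 (1991) 177--181.
\bibitem{rtl} D.\,J. Rose, R.\,E. Tarjan, G.\,S. Lueker, Algorithmic aspects of vertex elimination on graphs, \emph{SIAM J. Comput.} 5 (1976) 266--283.
\bibitem{tias} S. Tsukiyama, M. Ide, H. Ariyoshi, I. Shirakawa, A new algorithm for generating all the maximal independent sets, \emph{SIAM J. Comput.} 6 (1977) 505--517.
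\end{thebibliography}

\end{document}
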